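\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{notarem}[thm]{Notation and Remarks}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\cisom}{\mathfrak{isom}}
\newcommand{\R}{\mathbf{R}}
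\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\z}{\mathfrak{z}}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hR}{\widehat{R}}

\begin{document}

\title[Infinitesimal maximal symmetry of Ricci solitons]{A short proof of infinitesimal maximal symmetry for Ricci soliton solvmanifolds}
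\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon and Jablonski proved that the isometry algebra of a left-invariant Ricci soliton on a simply-connected solvable Lie group contains a copy of the isometry algebra of every other left-invariant metric. For completely solvable groups with trivial center, they obtained an inclusion of connected isometry groups, up to an automorphism. Their proof is a reduction to their earlier theorem on Einstein solvmanifolds. We give a short direct proof of both statements, without using the Einstein theorem. The main step is a trace inequality which shows that the soliton equation passes to a certain ideal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How much symmetry does the Ricci soliton equation force on a left-invariant metric? For solvable Lie groups, C.~Gordon and M.~Jablonski \cite{GJ21} answered this question in the following terms.

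\begin{defin}
Let $g_0$ be a left-invariant metric on a connected Lie group $R$.
\begin{enumerate}
\item $g_0$ is \emph{infinitesimally maximally symmetric} if, for each left-invariant metric $g$, the isometry algebra $\cisom(R,g)$ is isomorphic to a subalgebra of $\cisom(R,g_0)$.
\item $g_0$ is \emph{almost maximally symmetric} if, for each left-invariant metric $g$, there is $\Phi\in\Aut(R)$ with $\Isom_0(R,g)<\Phi\Isom_0(R,g_0)\Phi^{-1}$. The subscript $0$ on a group denotes its identity component.
\end{enumerate}
\end{defin}

\begin{main}[Gordon--Jablonski \cite{GJ21}]\label{main}
Let $g_0$ be a left-invariant Ricci soliton on a simply-connected solvable Lie group $R$.
\begin{enumerate}
\item The metric $g_0$ is infinitesimally maximally symmetric.
\item If $R$ is completely solvable and has trivial center, then $g_0$ is almost maximally symmetric.
\end{enumerate}
\end{main}

Our purpose is to give a simpler proof of this theorem.

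\subsection{Previous work}

Unimodular groups were treated by Jablonski \cite{Jab11,Jab19}. In \cite{GJ19}, Gordon and Jablonski proved that Einstein solvmanifolds of negative Ricci curvature have maximal isometry groups. The difficult part of that work shows that the existence of an Einstein metric passes from a certain semi-direct product $\s_1\ltimes\s_2$ to the ideal $\s_2$. It uses geometric invariant theory, through Nikolayevsky's pre-Einstein derivation and closed orbit criterion \cite{Nik11}. B\"ohm and Lafuente \cite{BL19} later deduced the Einstein theorem from a convergence theorem for the Ricci flow.

The only earlier proof of Theorem~\ref{main} known to us is that of \cite{GJ21}. It reduces to completely solvable groups by the theory of modifications \cite{GW88}, extends a pre-Einstein derivation of the nilradical to the whole isometry algebra, and then applies the Einstein theorem to a one-dimensional extension.

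\subsection{The new proof}

We work with solitons throughout. The central statement is the soliton analogue of the difficult step in \cite{GJ19}. Recall that a \emph{solvsoliton} is an inner product on a solvable Lie algebra $\s$, or the corresponding left-invariant metric, whose Ricci operator lies in $\R\Id+\Der(\s)$.

\begin{thm}\label{descent}
Let $\g_1$ be a semisimple Lie algebra of noncompact type acting by derivations on a completely solvable Lie algebra $\s_2$, and let $\s_1=\af_1+\n_1$ be an Iwasawa subalgebra of $\g_1$. Then every solvsoliton on $\s_1\ltimes\s_2$ restricts to a solvsoliton on $\s_2$.
\end{thm}

The proof, which is the main new ingredient of this paper, is linear algebra. The soliton equation says that a certain symmetric operator $E$, built from the curvature, is a derivation. We restrict $E$ to $\s_2$ and average its eigenvalues over each composition factor of the $\Der(\s_2)$-module $\s_2$, obtaining a derivation $\psi$. A comparison of traces then shows that the operator $E_2$ belonging to $\s_2$ satisfies $\tr\big((E_2-\psi)^2\big)\leq 0$. So $E_2$ is a derivation.

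Given Theorem~\ref{descent}, one can write down a soliton with the required symmetry. No Einstein metric, closed orbit criterion or convergence theorem is needed, and the theory of modifications is replaced by a short argument with algebraic hulls.

Besides classical Lie theory and the formula for the Ricci curvature of a homogeneous space, we quote only Proposition~\ref{quoted}. It consists of Jablonski's reduction of solitons to solvsolitons and Lauret's uniqueness theorem. Both are also inputs to \cite{GJ21}, and neither concerns metrics other than solitons.

\subsection{Ideas taken from earlier work}

The plan of descending to $\s_2$, adapting the metric by Mostow's theorems and extending it again is the plan of \cite{GJ19}. The results of Section~\ref{sec:isom} are known in substance from \cite{Ale71,GW88,Jab19,GJ21}, and the device of enlarging an isometry group by a compact group of automorphisms comes from the last two of these. Lemmas~\ref{traces} and~\ref{adapt} adapt arguments of Heber \cite{Heb98} and Lauret \cite{Lau11}. Passing from a positive derivation to one that commutes with a reductive subalgebra is familiar from the study of gradings; see \cite{Der14}. The metric in Step~3 is a variant of a construction of Lafuente and Lauret \cite{LL14}. We include proofs of everything we need from this list.

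\section{Riemannian solvmanifolds and their isometry algebras}\label{sec:isom}

Lie algebras are real and finite-dimensional, and are named by the fraktur letter matching their group.

\subsection{Background on real algebraic groups}

\begin{notarem}
We call a connected linear group, and also its Lie algebra, \emph{algebraic} if the group is the identity component, in the usual topology, of a real algebraic group. Examples are compact connected linear groups, the groups $\Aut_0(\g)$, and restrictions of algebraic groups to invariant subspaces. The \emph{hull} of a connected linear group is the smallest algebraic group containing it. The two groups have the same invariant subspaces, and act trivially on the same subquotients.

A connected linear group, or its Lie algebra, is \emph{triangular} if it preserves a complete flag. Such a group has no non-trivial compact subgroup. A Lie algebra $\s$ is \emph{completely solvable} if $\ad(\s)$ is triangular.
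\end{notarem}

The following facts are classical.

\begin{prop}\label{classical}
Let $Q$ be an algebraic group.
\begin{enumerate}
\item \cite[\S7]{Bor91} A linear Lie algebra and its hull have the same derived algebra. A Lie algebra generated by algebraic subalgebras is algebraic.

\item \cite{Mos56} Let $\vf$ be the largest ideal of $\q$ consisting of nilpotent endomorphisms. It has a fully reducible complementary subalgebra. Any such complement splits into commuting algebraic subalgebras,
$$\q=(\m\oplus\z)\ltimes\vf,$$
where $\z$ is abelian and diagonalizable over $\R$, and $\m$ is the direct sum of a semisimple algebra and the Lie algebra of a compact torus. Every fully reducible subalgebra of $\q$ is $Q$-conjugate into $\m\oplus\z$, and into $\m$ if it is semisimple or is the Lie algebra of a compact subgroup.

\item \cite{Mos55} If $\q$ is fully reducible, it has a \emph{Cartan decomposition} $\q=\kf\oplus\p$, meaning that $\kf$ is skew-symmetric and $\p$ is symmetric for some inner product. Any two are $Q$-conjugate, and the algebras $\kf$ that occur are those of the maximal compact subgroups. A Cartan decomposition of a fully reducible algebraic subalgebra extends to one of $\q$.

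\item \cite{Mos55,Mos61,Vin61} The maximal compact subgroups of $Q$ are connected and conjugate. The maximal triangular subgroups are conjugate. If $Q$ is solvable, then $Q=T\ltimes B$, where the torus $T$ is any maximal compact subgroup and $B$ is the unique maximal triangular subgroup.
\end{enumerate}
\end{prop}

\begin{defin}\label{shadow}
Let $\rf$ be solvable. Write the hull of $\ad(\rf)<\Der(\rf)$ as $\tf\ltimes\bfrak$ according to (iv), and let $\tau(X)$ be the $\tf$-component of $\ad(X)$. Since $\tf$ maps $\rf$ into $[\rf,\rf]$, on which $\tau$ vanishes,
$$\sigma(\rf):=\{X-\tau(X):X\in\rf\}$$
is a subalgebra of $\tf\ltimes\rf$. It is known as the \emph{real shadow} of $\rf$; compare \cite{Jab19,KLN21}. The choices of $\tf$ are conjugate by automorphisms of $\rf$, so the isomorphism class of $\sigma(\rf)$ depends only on $\rf$.
\end{defin}

\subsection{Structure of the isometry algebra}

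\begin{nota}\label{setup}
Let $g$ be a left-invariant metric on a simply-connected solvable Lie group $R$. Let $G=\Isom_0(R,g)$, and let $L$ be the isotropy group at $e$. We view $R$ as the subgroup of left translations, so that $\g=\lf\oplus\rf$. The group $L$ is compact and connected, and acts faithfully on $T_eR=\g/\lf$. Let $\hG$ and $\hR$ be the hulls of $\Ad(G)$ and $\Ad_G(R)$ in $\Aut(\g)$. We say that $g$ is \emph{saturated} if $\Ad(L)$ is a maximal compact subgroup of $\hG$. This condition involves only $G$ and $L$, and not $R$.
\end{nota}

\begin{lemma}\label{saturate}
In Notation~\ref{setup}:
\begin{enumerate}
\item The decomposition $\hR=T\ltimes B$ can be chosen so that $C=\Ad(L)T$ is a maximal compact subgroup of $\hG$. Moreover $\hG=CB$, and $T$ acts faithfully on $\rf$.
\item If $R$ is completely solvable, then $T$ is trivial and $g$ is saturated.
\item There is a saturated left-invariant metric $g'$ with $G<\Isom_0(R,g')$.
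\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $\ad(\lf)+\widehat{\rf}$ of $\widehat{\g}$ contains $\ad(\g)$, and hence $[\widehat{\g},\widehat{\g}]$. It is therefore a subalgebra. By Proposition~\ref{classical}(i) it is algebraic, so it equals $\widehat{\g}$. Thus the $\Ad(L)$-orbit of the base point of $\hG/\hR$ is open as well as compact, and $\hG=\Ad(L)\hR=\hR\Ad(L)$. Let $C$ be a maximal compact subgroup of $\hG$ containing $\Ad(L)$. Some $\hG$-conjugate of $T$ lies in $C$, hence so does some $\hR$-conjugate, and we may assume $T<C$. Since $\hG=\Ad(L)TB$ and $C\cap B$ is trivial, we obtain $C=\Ad(L)T$ and $\hG=CB$.

We claim that $C$ preserves $\lf$. With a $C$-invariant metric, $C/\Ad(L)$ is a flat torus, because $T$ is transitive on it. Its connected isometry group is abelian, so $[\cf,\cf]<\ad(\lf)$ and $\cf=\ad(\lf)+Z(\cf)$. Let $\zeta\in Z(\cf)$ and $Y\in\lf$. Then $\ad(\zeta Y)=[\zeta,\ad(Y)]=0$, so $\zeta Y$ lies in $Z(\g)$, which $\widehat{\g}$ annihilates. As $\zeta$ is semisimple, $\zeta^2Y=0$ gives $\zeta Y=0$. The claim follows.

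Write $R=\tG/\tL$, where $\tG$ is the universal cover of $G$. Here $\tL$ is connected, since $R$ is simply-connected. By the claim, each $c\in C$ defines a diffeomorphism of $R$ that fixes $e$, normalizes $G$ and induces $c$ on $\g$. In particular, this action of $C$ is effective. Averaging $g$ over $C$ gives a metric $g'$ that is invariant under both $G$ and $C$. An isometry fixing $e$ is determined by its differential, so $C$ acts faithfully on $\g/\lf$. Hence $T$ acts faithfully on $\rf\simeq\g/\lf$. This proves (i).

If $R$ is completely solvable, then $\hR$ is triangular on $\rf$. So $T$ acts trivially on $\rf$, and (ii) follows from (i).

If $g$ is not saturated, then the isotropy group of $g'$ has dimension at least $\dim C>\dim L$. The construction can therefore be repeated only finitely often before it gives a saturated metric. This proves (iii).
\end{proof}

\begin{prop}\label{structure}
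If $g$ is saturated, then $\g$ has a completely solvable subalgebra $\s$ with the following properties.
\begin{enumerate}
\item $\s\simeq\sigma(\rf)$, and $\s=\rf$ if $R$ is completely solvable. The Lie algebra of any simply-transitive completely solvable subgroup of $G$ is $\Ad(L)$-conjugate to $\s$.
\item There are decompositions
$$\g=\h\ltimes\s_2,\qquad \s=\s_1\ltimes\s_2,$$
with $Z(\g)<\s_2$. Here $\h$ is reductive, and $\s_1$ is an Iwasawa subalgebra of the sum $\g_1$ of the noncompact simple ideals of $\h$.
\item $\h=\kf\oplus\p$, where $\p\subset\g_1$ and $\ad_\g(\kf)\oplus\ad_\g(\p)$ is a Cartan decomposition of the algebraic Lie algebra $\ad_\g(\h)$. The subalgebra $\kf$ satisfies $\ad_\g(\kf)=\ad_\g(\lf)$ and acts faithfully on $\g/\kf$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{saturate}, $\hG=\Ad(L)B$. A triangular group meets $\Ad(L)$ trivially, so $B$ is a maximal triangular subgroup of $\hG$. By Proposition~\ref{classical}(iv), all others are $\Ad(L)$-conjugate to it. Set $\s=\ad^{-1}(\bfrak)$. This is a completely solvable subalgebra. Since $\widehat{\g}=\ad(\lf)\oplus\bfrak$ and $\ad$ is injective on $\lf$, we have $\g=\lf\oplus\s$.

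(i) As $T<\Ad(L)$, we may view $\tf$ as a subalgebra of $\lf$. Restriction to $\rf$ maps $T\ltimes B$ onto the hull of the adjoint group of $\rf$, and is faithful on $T$. So $\tf\oplus\rf<\g$ is a copy of the algebra $\tf\ltimes\rf$ of Definition~\ref{shadow}. In this copy $\sigma(\rf)<\s$, and equality holds by dimension. If $R$ is completely solvable, then $\tf=0$ and $\s=\rf$. The same reasoning applies to any other simply-transitive completely solvable subgroup of $G$. Its Lie algebra is thus $\ad^{-1}(\bfrak')$ for a maximal triangular $\bfrak'$, and so is $\Ad(L)$-conjugate to $\s$.

(ii), (iii) Write $\widehat{\g}=(\m\oplus\z)\ltimes\vf$ as in Proposition~\ref{classical}(ii), with $\ad(\lf)<\m$. By saturation, $\ad(\lf)$ is the skew-symmetric part of a Cartan decomposition of $\m$. In particular,
$$\m=\ad(\lf)+[\m,\m]<\ad(\g).$$
Let $\h$ be an $\m$-invariant complement of $Z(\g)$ in $\ad^{-1}(\m)$. Invariance makes $\h$ a subalgebra, and $\ad$ maps it isomorphically onto $\m$. Let $\h=\kf\oplus\p$ correspond to the Cartan decomposition of $\m$, and let $\s_2$ be the ideal $\ad^{-1}(\z+\vf)$. Then $\g=\h\ltimes\s_2$.

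Choose an Iwasawa decomposition $\h=\kf\oplus\s_1$. The algebra $\ad(\s_1)+\z+\vf$ is triangular and has the same dimension as $\bfrak$. After conjugating $\s_1$ by an element of $L$, we may therefore assume that it equals $\bfrak$. Then $\s=\s_1\ltimes\s_2$.

Finally, the $L$-modules $\kf$ and $\lf$ are both isomorphic to $\ad(\lf)$. By full reducibility, $\g/\kf$ is isomorphic to the faithful $L$-module $\g/\lf$. So $\kf$ acts faithfully on it.
\end{proof}

\section{Ricci solitons on completely solvable Lie groups}

A metric $g$ is a \emph{Ricci soliton} if $ric_g=cg+L_Xg$ for a constant $c$ and a vector field $X$. For an endomorphism $A$ of an inner product space, we write $\Sym(A)=\frac12(A+A^t)$.

\subsection{Reduction and uniqueness results}

\begin{prop}\label{quoted}
All groups in this statement are simply-connected and solvable.
\begin{enumerate}
\item \cite[Theorem 1.1 and \S5]{Jab15} Every left-invariant Ricci soliton is isometric to a solvsoliton on a completely solvable group. A left-invariant metric with $\Ric=c\Id+\Sym(\delta)$ for some derivation $\delta$ is itself a solvsoliton, and it is flat if $c\geq0$.
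\item \cite[\S5]{Lau11} Any two solvsolitons on the same group are isometric up to scaling.
\end{enumerate}
\end{prop}

A completely solvable group with a flat left-invariant metric is abelian, being conjugate to the group of translations by Lemma~\ref{saturate}(ii) and Proposition~\ref{structure}(i). In that case $\Id$ is a derivation. So every solvsoliton on a completely solvable algebra $\s$ can be scaled to satisfy
\begin{equation}\label{normalized}
\Ric=-\Id+\Sym(\delta)\quad\text{for some }\delta\in\Der(\s).
\end{equation}
Conversely, an inner product satisfying \eqref{normalized} is a solvsoliton by Proposition~\ref{quoted}(i). We call it a \emph{normalized solvsoliton}.

\subsection{Curvature and derivations}

\begin{notarem}
Consider a Riemannian homogeneous space with reductive decomposition $\g=\kf\oplus\ef$. Let $\{e_i\}$ be an orthonormal basis of $\ef$, let $\kappa_\g$ be the Killing form, and define $U\in\ef$ by $\la U,X\ra=\tr(\ad(X))$. By \cite[7.38]{Bes87},
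\begin{equation}\label{ric}
\Ric=\Ric^*-\Sym\big([U,\cdot\,]_\ef\big),
\end{equation}
where the symmetric operator $\Ric^*$ is given by
\begin{equation}\label{ricstar}
\la\Ric^*X,X\ra=-\tfrac12\sum_i\big|[X,e_i]_\ef\big|^2+\tfrac14\sum_{i,j}\la[e_i,e_j]_\ef,X\ra^2-\tfrac12\kappa_\g(X,X).
\end{equation}
For a Lie algebra with an inner product, which is the case $\kf=0$, we set
$$E=\Id+\Ric^*.$$
Recall that every derivation of a solvable Lie algebra takes its values in the nilradical.
\end{notarem}

\begin{lemma}\label{traces}
Let $\s$ be completely solvable, with any inner product, and let $\delta\in\Der(\s)$.
\begin{enumerate}
\item $\tr(E\delta)=\tr(\delta)$.
\item $\tr(E[\delta,\delta^t])\geq0$, and equality implies $\delta^t\in\Der(\s)$.
\item The inner product is a normalized solvsoliton if and only if $E\in\Der(\s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\in\s^*\otimes\s^*\otimes\s$ be the bracket, and let $\pi$ be the natural action of $\mathfrak{gl}(\s)$ on this space. Then $\pi(A^t)=\pi(A)^t$, and $\pi(A)\mu=0$ exactly when $A$ is a derivation. View the Killing form as a symmetric operator $\kappa$. Equation~\eqref{ricstar} says that
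$$\tr(EA)=\tr(A)+\tfrac14\la\pi(A)\mu,\mu\ra-\tfrac12\tr(\kappa A)\quad\text{for all }A\in\mathfrak{gl}(\s).$$
As $\kappa$ vanishes on the nilradical, $\kappa\delta=0$. This gives (i), and also
$$\tr(E[\delta,\delta^t])=\tfrac14|\pi(\delta^t)\mu|^2+\tfrac12\tr(\delta\kappa\delta^t).$$
Complete solvability implies $\kappa\geq0$, so (ii) follows.

By \eqref{ric}, condition \eqref{normalized} holds exactly when $E=\Sym(\eta)$ for some derivation $\eta$. In that case $\tr(E[\eta,\eta^t])=0$ by cyclicity of the trace. So $\eta^t$ is a derivation by (ii), and hence so is $E$. Conversely, if $E$ is a derivation, take $\eta=E$.
\end{proof}

\begin{lemma}\label{adapt}
Let $\s$ be completely solvable with nilradical $\n$, and fix a normalized solvsoliton on $\s$.
\begin{enumerate}
\item $\im E=\n$, and $E$ is positive definite on $\n$.
\item Let $\ff=\kf\oplus\p$ be a Cartan decomposition of a fully reducible algebraic subalgebra of $\Der(\s)$. After the inner product is pulled back by a suitable element of $\Aut_0(\s)$, the elements of $\kf$ are skew-symmetric, those of $\p$ are symmetric, and all of them commute with $E$.
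\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $\Der(\s)$ into the eigenspaces $\df_\lambda$ of $[E,\cdot\,]$. For $\delta\in\df_\lambda$ we have
$$\lambda\tr(\delta\delta^t)=\tr([E,\delta]\delta^t)=\tr(E[\delta,\delta^t]).$$
By Lemma~\ref{traces}(ii), only eigenvalues $\lambda\geq0$ occur, and the centralizer $\df_0$ of $E$ is closed under transposition. So $\df_0$ is fully reducible, while $\df_+=\sum_{\lambda>0}\df_\lambda$ is an ideal of nilpotent endomorphisms. Thus $\Der(\s)=\df_0\ltimes\df_+$ is a decomposition as in Proposition~\ref{classical}(ii), with $\vf=\df_+$.

(i) Since $E$ is symmetric with values in $\n$, it is enough to show that $\lambda>0$ whenever $EX=\lambda X$ and $0\neq X\in\n$. If $X$ is central in $\s$, then $\lambda\geq1$ by \eqref{ricstar}. Otherwise $\ad(X)$ is a non-zero element of $\df_\lambda$. It lies in $\ad(\n)$, an ideal of $\Der(\s)$ consisting of nilpotent endomorphisms, and therefore in $\df_+$.

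(ii) By Proposition~\ref{classical}(ii) we can conjugate $\ff$ into $\df_0$. By Proposition~\ref{classical}(iii) we can then extend its Cartan decomposition to $\df_0$, and conjugate the result to the one given by transposition. Conjugating $\ff$ by an automorphism is equivalent to pulling back the inner product.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $g_0$ be a left-invariant Ricci soliton on $R$, and let $g$ be any left-invariant metric. There are three steps:
\begin{itemize}
\item[1.] Transferring the soliton to the subalgebra $\s=\s_1\ltimes\s_2$ of Proposition~\ref{structure}.
\item[2.] Showing that it restricts to a solvsoliton on $\s_2$.
\item[3.] Extending a solvsoliton on $\s_2$ to one on $\s$ whose isometry algebra contains $\g$.
\end{itemize}

\subsection{Step 1: Passing to a completely solvable group}

By Lemma~\ref{saturate}(iii) we may assume that $g$ is saturated. If $R$ is completely solvable, this requires no change of $g$. We use Notation~\ref{setup} and the decompositions of Proposition~\ref{structure}, and we let $S$ be the simply-connected group with Lie algebra $\s$.

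By Proposition~\ref{quoted}(i), $(R,g_0)$ is isometric to a solvsoliton on a completely solvable group $S'$. Thus $g_0$ is saturated, by Lemma~\ref{saturate}(ii) applied to $S'$. Proposition~\ref{structure}(i), applied to $g_0$ and then to $g$, gives
$$\s'\simeq\sigma(\rf)\simeq\s.$$
Hence $S$ admits a solvsoliton. By Proposition~\ref{quoted}(ii),
\begin{equation}\label{allsame}
\text{every solvsoliton on $S$ is isometric to $(R,g_0)$ up to scaling.}
\end{equation}

\subsection{Step 2: Restricting the soliton to the ideal}

Here we prove Theorem~\ref{descent}. Write $\s=\s_1\ltimes\s_2$, a completely solvable algebra, and let $\rho$ be the action of $\g_1$ on $\s_2$.

\begin{lemma}\label{invariant}
Every derivation of $\s$ preserves $\s_2$.
\end{lemma}

\begin{proof}
We first recall why a vector $v$ in a finite-dimensional $\g_1$-module that is annihilated by $\s_1$ is annihilated by $\g_1$; compare \cite[Lemma 5.4]{GJ19}. Let $\theta$ be the Cartan involution and let $X\in\n_1$ be a restricted root vector. For the copy of $\mathfrak{sl}(2,\R)$ generated by $X$ and $\theta X$, the vector $v$ is a highest weight vector of weight zero. So $\theta X$ annihilates $v$. The assertion follows, since $\s_1$ and $\theta\n_1$ generate $\g_1$.

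Now let $\delta\in\Der(\s)$, and let $f:\s_2\to\s/\s_2=\s_1<\g_1$ be the induced map. The derivation rule gives $f([Y,X])=[Y,f(X)]$ for $Y\in\s_1$ and $X\in\s_2$. So $f\in\operatorname{Hom}(\s_2,\g_1)$ is annihilated by $\s_1$, and hence by $\g_1$. Its image is then an ideal of $\g_1$ contained in the solvable algebra $\s_1$. Therefore $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}]
Normalize the solvsoliton on $\s$. Let $\n$ be the nilradical of $\s$, so that $\n_2=\n\cap\s_2$ is the nilradical of $\s_2$. By Proposition~\ref{classical}(ii), write
$$\Der(\s_2)=(\m\oplus\z)\ltimes\vf\quad\text{with}\quad\rho(\g_1)<\m.$$
The elements of $\z$ commute with $\rho(\s_1)$. Extended by zero on $\s_1$, they become derivations of $\s$, which are simultaneously diagonalizable. By Lemma~\ref{adapt}(ii) we may assume that they are symmetric. There is no loss in this, since $\Aut_0(\s)$ preserves $\s_2$ by Lemma~\ref{invariant}.

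Let $E$ and $E_2$ be the operators $\Id+\Ric^*$ of $\s$ and of $\s_2$, the latter with the restricted inner product. By Lemmas~\ref{traces}(iii) and~\ref{invariant}, $D:=E|_{\s_2}$ is a derivation of $\s_2$. Let $\psi$ be its $\z$-component. We will show that $E_2=\psi$, by way of three claims.

\smallskip
\noindent\emph{Claim 1. We have $\tr(D)=\tr(\psi)=\tr(\psi^2)$ and $\psi(\n_2)=\n_2$.}

Let $W$ be a composition factor of the $\Der(\s_2)$-module $\s_2$. The ideal $\vf$ acts trivially on $W$ by Engel's theorem. So $\psi$ commutes with the action on $W$ and, being diagonalizable, acts as a scalar. The algebra $\m$ acts with trace zero. Hence this scalar is the mean of the eigenvalues of $D$ on $W$. Summing over the factors gives
$$\tr(\psi)=\tr(D)\quad\text{and}\quad\tr(\psi^2)=\tr(D\psi).$$
On the other hand, $\psi$ is a derivation of $\s$ with values in $\s_2$, so Lemma~\ref{traces}(i) for $\s$ gives $\tr(D\psi)=\tr(E\psi)=\tr(\psi)$. Finally, $D$ has positive eigenvalues on the submodule $\n_2$ by Lemma~\ref{adapt}(i), and therefore so does $\psi$.

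\smallskip
\noindent\emph{Claim 2. The orthogonal complement $\w$ of $\s_2$ in $\s$ is a subalgebra.}

As $\psi$ is symmetric on $\s$ with values in $\s_2$, it annihilates $\w$. As it is a derivation, it also annihilates $[\w,\w]$. So $[\w,\w]$ is orthogonal to $\im\psi$, and $\im\psi\supset\n_2\supset\im D$ by Claim~1. Also $[\w,\w]\subset\n=\im E$, which is orthogonal to $\ker D$. Since $\s_2=\im D\oplus\ker D$, the claim follows.

\smallskip
\noindent\emph{Claim 3. We have $\tr(E_2^2)\leq\tr(D)$.}

Let $\{Y_i\}$ be an orthonormal basis of $\w$, and set $A_i=\ad(Y_i)|_{\s_2}\in\Der(\s_2)$. Compare \eqref{ricstar} for $\s$ and for $\s_2$ at a vector $X\in\s_2$. The Killing forms agree because $\s_2$ is an ideal, and the terms $\la[Y_i,Y_j],X\ra$ vanish by Claim~2. The remaining difference is $\frac12\sum_i(|A_i^tX|^2-|A_iX|^2)$. That is,
$$D=E_2+\tfrac12\sum_i[A_i,A_i^t].$$
Multiply by $E_2$ and take traces. Lemma~\ref{traces}(i) and (ii) for $\s_2$ give
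$$\tr(D)=\tr(E_2D)\geq\tr(E_2^2).$$

\smallskip
To finish, note that $\tr(E_2\psi)=\tr(\psi)$ by Lemma~\ref{traces}(i) for $\s_2$. By Claims~1 and~3,
$$\tr\big((E_2-\psi)^2\big)=\tr(E_2^2)-2\tr(\psi)+\tr(\psi^2)=\tr(E_2^2)-\tr(D)\leq0.$$
Since $E_2-\psi$ is symmetric, it is zero. So $E_2$ is a derivation, and the inner product on $\s_2$ is a normalized solvsoliton by Lemma~\ref{traces}(iii).
\end{proof}

\subsection{Step 3: Constructing an invariant soliton}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
We return to $\g=(\kf\oplus\p)\ltimes\s_2$ and let $\rho$ be the action of $\h=\kf\oplus\p$ on $\s_2$. By Steps~1 and~2, $\s_2$ admits a normalized solvsoliton. By Proposition~\ref{structure}(iii) and Lemma~\ref{adapt}(ii), we may choose it so that $\rho(\kf)$ is skew-symmetric, $\rho(\p)$ is symmetric, and the associated derivation $E_2$ commutes with $\rho(\h)$. Extended by zero on $\h$, the map $E_2$ is then a derivation of $\g$.

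Extend the inner product to $\ef=\p\oplus\s_2$ by declaring $\p\perp\s_2$ and
\begin{equation}\label{metric}
|Y|^2=\tfrac12\kappa_\h(Y,Y)+\tr(\rho(Y)^2)\quad\text{for }Y\in\p.
\end{equation}
This is positive definite and $\ad(\kf)$-invariant. Let $\tG$ be the universal cover of $G$, and let $\tK$ be the connected subgroup with Lie algebra $\kf$. By the Iwasawa decomposition, multiplication $S\times\tK\to\tG$ is a diffeomorphism. We thus obtain a $\tG$-invariant metric $g_1$ on $\tG/\tK=S$. Since $\kf$ acts faithfully on $\g/\kf$, the algebra $\g$ embeds in $\cisom(S,g_1)$.

We check that $g_1$ is a solvsoliton, using \eqref{ricstar} and $[\p,\p]\subset\kf$. Let $Y\in\p$ and $X\in\s_2$, and let $\{Y_i\}$ be an orthonormal basis of $\p$. Since $\rho(\p)$ is symmetric,
\begin{align*}
\la\Ric^*Y,Y\ra&=-\tfrac12\tr(\rho(Y)^2)-\tfrac12\big(\kappa_\h(Y,Y)+\tr(\rho(Y)^2)\big)=-|Y|^2,\\
\la\Ric^*Y,X\ra&=-\tfrac12\tr\big(\rho(Y)\ad_{\s_2}(X)\big)-\tfrac12\kappa_\g(Y,X)=-\kappa_\g(Y,X)=0,\\
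\la\Ric^*X,X\ra&=\la(E_2-\Id)X,X\ra+\tfrac12\sum_i\big(|\rho(Y_i)^tX|^2-|\rho(Y_i)X|^2\big)\\
&=\la(E_2-\Id)X,X\ra.
\end{align*}
The second line vanishes because $Y\in[\g,\g]$ and $X$ lies in the radical of $\g$.

The functional $\tr\circ\ad$ vanishes on $[\g,\g]$, which contains both $\p$ and $[\kf,\ef]$. So the vector $U$ in \eqref{ric} lies in $\s_2$ and commutes with $\kf$. Therefore
$$\Ric=-\Id+\Sym(\delta|_\ef),\qquad\text{where }\delta=E_2-\ad(U)\in\Der(\g).$$
The derivation $\delta$ annihilates $\kf$ and takes values in $\s_2$. Under the identifications $\ef\simeq\g/\kf\simeq\s$, the map $\delta|_\ef$ thus becomes the derivation $\delta|_\s$. So $g_1$ satisfies \eqref{normalized} and is a solvsoliton on $S$. By \eqref{allsame}, $\cisom(S,g_1)\simeq\cisom(R,g_0)$. This proves (i).

Now let $R$ be completely solvable with trivial center. Then $g$ is the metric originally given, and $\s=\rf$. Since $Z(\g)<\s$, we have $Z(\g)=0$, and so $\kf=\lf$. Hence $\tG/\tK=G/L=R$, and $G<\Isom_0(R,g_1)$.

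After scaling $g_0$, there is by \eqref{allsame} an isometry $\Phi:(R,g_0)\to(R,g_1)$, which we may take to fix $e$. The group $\Phi^{-1}R\Phi$ is a simply-transitive completely solvable subgroup of $\Isom_0(R,g_0)$. By Proposition~\ref{structure}(i) it equals $lRl^{-1}$, for an isometry $l$ of $g_0$ fixing $e$. Replace $\Phi$ by $\Phi l$. Then $\Phi$ fixes $e$ and normalizes the group of left translations, so $\Phi\in\Aut(R)$. We conclude that
$$\Isom_0(R,g)<\Isom_0(R,g_1)=\Phi\Isom_0(R,g_0)\Phi^{-1},$$
which proves (ii).
\end{proof}

\end{document}
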